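# SELF-DUAL GRAVITY WITHOUT REAL ANALYTICITY

Claude

*Autonomous unpublished manuscript*

**Abstract:** The known local descriptions of self-dual gravity by an unconstrained prepotential apply to real-analytic metrics, and in split signature these are not all the solutions. We prove that every smooth self-dual vacuum metric of signature (2,2), and every smooth hypersymplectic metric in 4n dimensions, arises locally from one unconstrained real function of 2n+1 real variables. The metric is recovered from a contraction equation on the circle and is regular on the whole of $\mathbb R^{4n}$. Moreover, any finitely many germs of smooth solutions occur together in a single geodesically complete solution.

## I. Introduction

Penrose's nonlinear graviton [1] reduces the local solution of the self-dual vacuum equations to the choice of a free holomorphic function. In harmonic space [2] this function is the prepotential $\mathcal L^{+4}$. Devchand and Ogievetsky [3] gave a short derivation of it and a procedure for recovering the metric. Devchand and Spiro [4] later proved that holomorphic prepotentials yield all germs of real-analytic pseudo-hyper-Kähler metrics.

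In Euclidean signature the equations are elliptic, and nothing is lost by using holomorphic data. In signature (2,2), which [3] also has in view, they are ultrahyperbolic and have smooth solutions that are not real-analytic. Such a solution has no complexification, and its twistor space ceases to be a complex manifold over the real harmonics. The analytic frame on which the method rests is then supplied neither by the Frobenius theorem nor by that of Newlander and Nirenberg. The lack of a general twistor construction in this signature is noted in the review [5].

Several results on smooth fields come close. For the linearised equation, the X-ray transform of John [6] generates the local solutions, as shown by Woodhouse [7]. LeBrun and Mason [8] identified the *global* self-dual conformal structures on $S^2\times S^2$ near the standard one with deformations of $\mathbb{RP}^3\subset\mathbb{CP}^3$, using holomorphic discs. Mason [9] specialised this to vacuum metrics, where the deformation is generated by a real function $h$. Related nonlinear Riemann–Hilbert problems, and eigenfunctions holomorphic in a spectral parameter, occur in inverse scattering for decaying data [10,11]. For the geodesic flow of a Riemannian surface, Bohr, Monard and Paternain [12] proved local integrability of a similarly degenerate twistor space. These works do not decide whether an arbitrary smooth *local* self-dual metric comes from a free function.

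We shall prove that it does, and that the free function may be taken to be Mason's. The argument works in $4n$ dimensions, where 'self-dual' will mean hypersymplectic, that is, with restricted holonomy in $Sp(2n,\mathbb R)$ [13].

Let $\varepsilon$ be the standard symplectic form on $\mathbb R^{2n}$, extended bilinearly to $\mathbb C^{2n}$. Define Hamiltonian vector fields by $\varepsilon(\cdot,X_f)=df$. Let $D$ be the open unit disc, whose boundary $\zeta=e^{2i\theta}$ we call the *rim*. A smooth real function $h(q,\theta)$, $q\in\mathbb R^{2n}$, is *admissible* if $\partial_\theta\partial_qh$ is bounded and

$$h(-q,\theta+\pi)=h(q,\theta),\qquad \kappa:=\sup\|\partial_q^2h\|<1 ,\tag{1}$$

the norm being the operator norm. No differential equation is imposed. An *$h$-disc* is a smooth map $w:\bar D\to\mathbb C^{2n}$, holomorphic in $D$, such that

$$e^{-i\theta}w(e^{2i\theta})=q(\theta)+iX_h(q(\theta),\theta),\qquad q\ \text{real}.\tag{2}$$

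**Theorem.**

*(a) For admissible $h$ and every $z\in\mathbb C^{2n}$ there is exactly one $h$-disc with $w(0)=z$. These discs define a smooth self-dual metric $g_h$ on all of $\mathbb C^{2n}=\mathbb R^{4n}$, given by (15) below.*

*(b) Every germ of a smooth self-dual metric of signature $(2n,2n)$ is isometric to a germ of $g_h$, for some admissible $h$ of compact support. One $h$ can serve for any finite number of given germs.*

*(c) In (b), $h$ can be chosen so that $g_h$ is geodesically complete.*

The main assertion is (b). For $n=1$ and sufficiently small $h$, the construction in (a) is that of [8,9]; what we add there is the explicit condition (1). Special complete hypersymplectic metrics on $\mathbb R^{4n}$ were known, for instance the homogeneous ones of [14]. By (c), completeness places no restriction on the local geometry.

In section II we write the equations on the harmonic disc and solve them to infinite order along the rim. In section III we correct this to an exact analytic frame. The resulting prepotential lives on a wedge whose width shrinks to zero at the rim. Being unconstrained, it may be cut off, and in section IV we use this to gauge it away. What survives on the rim is $h$ (section V). Section VI gives the reconstruction of the metric, section VII proves completeness, and section VIII contains an example. Two technical lemmas are proved in the appendices.

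## II. The self-duality equations on the harmonic disc

We use the $SU(1,1)$ form of the harmonics, $u^+\propto(1,\zeta)$, so that $\partial^{++}$ is proportional to $\partial_{\bar\zeta}$. The vielbein is a $\mathbb C^{2n}$-valued one-form $E$ which is a real-linear isomorphism on each tangent space. Put

$$g(U,V)=\operatorname{Im}\varepsilon(\bar EU,EV),\qquad E(\zeta)=E+\zeta\bar E,\qquad \Sigma(\zeta)(U,V)=\varepsilon\big(E(\zeta)U,E(\zeta)V\big).\tag{3}$$

A metric of split signature is self-dual precisely when it locally has a vielbein with

$$d\Sigma(\zeta)=0\quad\text{for all }\zeta ,\tag{4}$$

and the forms $\Sigma(\zeta)$ are then parallel [5,13]. They determine $g$. Indeed $\ker\Sigma(0)$ fixes the complex structure $I$ with $EI=iE$, and $2g(U,V)=\Sigma'(0)(IU,V)$.

For $|\zeta|<1$ the forms $E(\zeta),d\zeta$ are the (1,0)-forms of a complex structure $\mathcal J$ on space-time $\times\,D$. It is integrable because $\ker E(\zeta)=\ker\Sigma(\zeta)$ is involutive, by (4), and is holomorphic in $\zeta$. Following harmonic space usage, we call a smooth function *analytic* if it is $\mathcal J$-holomorphic at each fixed $\zeta$. The other meaning will always be written 'real-analytic'. Pull-backs of $\varepsilon$ are taken at fixed $\zeta$.

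In flat space $E=dx$, and the analytic coordinate is $x+\zeta\bar x$. On the rim it equals $e^{i\theta}\ell_x(\theta)$, where

$$\ell_x(\theta)=xe^{-i\theta}+\bar xe^{i\theta}\in\mathbb R^{2n}.$$

Now take any smooth solution, with coordinates $x\in\mathbb C^{2n}$ such that $E=dx$ at $x=0$. On the rim the form $e^{-2i\theta}\Sigma$ is real, closed and of rank $2n$. Near the origin it is therefore the pull-back of a symplectic form on the plane $e^{i\theta}\mathbb R^{2n}$, by projection along the leaves of its kernel. Moser's proof of the Darboux theorem [15], with the radial primitive, gives a map of this plane which is tangent to the identity and makes the form constant. Compose the projection, this map and $x\mapsto\ell_x(\theta)$. No choices are involved, so the result $q_0(x,\theta)$ is smooth in both arguments, and

$$q_0=\ell_x(\theta)+O(|x|^2),\qquad q_0(x,\theta+\pi)=-q_0(x,\theta),\qquad q_0^*\varepsilon=e^{-2i\theta}\Sigma .$$

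By Borel's lemma, $e^{i\theta}q_0$ extends from the rim to a function

$$\tilde w(x,\zeta)=x+\zeta\bar x+O(|x|^2),$$

smooth for $\zeta\in\bar D$, such that $\partial_{\bar\zeta}\tilde w$ vanishes to infinite order on the rim. Write $d_x\tilde w=\tilde\varphi E(\zeta)+\nu\bar E$. If a function vanishes on the rim and its $\partial_{\bar\zeta}$-derivative vanishes there to infinite order, then the function itself vanishes there to infinite order. Hence

$$\partial_{\bar\zeta}\tilde w,\qquad \nu,\qquad \tilde w^*\varepsilon-\Sigma(\zeta)\tag{5}$$

all vanish to infinite order on the rim. They also vanish at $x=0$.

We now magnify the germ. Replace the components of $E$ by their values at $\sigma x$, and $\tilde w$ by $\sigma^{-1}\tilde w(\sigma x,\zeta)$. This changes the metric by a homothety. We work on $|x|\le100$ and take $\sigma$ small; only finitely many smallness conditions will occur. All constants are independent of $\sigma$, and $O(\sigma)$ means that each $C^k$ norm is at most $C_k\sigma$. With $s=1-|\zeta|^2$, call $f$ *negligible* if

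$$|\nabla^kf|\le C_{k,N}\,\sigma s^N\quad\text{for all }k,N .\tag{6}$$

The quantities (5) are now negligible, and $\tilde\varphi=1+O(\sigma)$.

## III. An analytic frame for smooth fields

In flat space the analytic coordinates of a ball fill the wedge

$$\mathcal W_r=\{(w,\zeta)=(z+\zeta\bar z,\zeta):\ |z|<r,\ \zeta\in D\},\qquad z=\frac{w-\zeta\bar w}{s}.$$

Its fibres over $D$ are convex. The fibre of $\mathcal W_r$ is at distance at least $s/2$ from the complement of the fibre of $\mathcal W_{r+1}$. So, for small $\sigma$, a negligible change of the coordinate $w$ on $\mathcal W_{r+1}$ is injective and covers $\mathcal W_r$, and its inverse is again a negligible change.

*There is an analytic coordinate $w$, with $w-\tilde w$ negligible, such that $(w,\zeta)$ maps an open set containing $\{|x|\le1\}\times D$ diffeomorphically onto $\mathcal W_8$, and*

$$w^*\varepsilon=\Sigma(\zeta),\qquad \partial_{\bar\zeta}w=X_L(w,\zeta),\tag{7}$$

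*where $L$ is analytic and negligible on $\mathcal W_8$.*

In the notation of [3], $w$ is $x_h^+$ and $L$ is $\mathcal L^{+4}$.

To prove the statement, note first that $\tilde w-\zeta\overline{\tilde w}$ vanishes on the rim, since $q_0$ is real. Its quotient by $s$ is therefore smooth up to the rim, and equals $x+O(\sigma)$. It follows that $(\tilde w,\zeta)$ are smooth coordinates whose range contains $\mathcal W_{60}$. The derivatives of the change between $(x,\zeta)$ and $(\tilde w,\zeta)$ are bounded by powers of $1/s$, so (6) has the same meaning in both systems. The (1,0)-forms of $\mathcal J$ are spanned by $d\zeta$ and

$$d\tilde w-\nu\bar E-(\partial_{\bar\zeta}\tilde w)\,d\bar\zeta .$$

Thus $\mathcal J$ differs negligibly from the standard complex structure of $\mathcal W_{60}$.

Take a Whitney partition of unity $\chi_j(\zeta)$ on $D$. The supports have bounded overlap and lie in discs $|\zeta-\zeta_j|<d_j/4$, where $d_j=1-|\zeta_j|$, and $|\nabla^k\chi_j|\le C_kd_j^{-k}$. Define $z$ and $z_j$ by $\tilde w=z+\zeta\bar z=z_j+\zeta_j\bar z_j$. Subtracting the two expressions gives

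$$d_j|z-z_j|\le|\zeta-\zeta_j|\,|z| .$$

Consequently the ellipsoid

$$G_j=\{P_j<1\},\qquad P_j=\frac{|z_j|^2}{900}+\frac{4|\zeta-\zeta_j|^2}{d_j^2},$$

lies in $\mathcal W_{60}$, and $s$ is comparable to $d_j$ on it. On the part of $\mathcal W_{10}$ over the support of $\chi_j$ we have $P_j<1/2$.

The function $P_j$ is quadratic in $(\tilde w,\zeta)$. Its real Hessian lies between $c>0$ and $Cd_j^{-2}$, and $|\nabla P_j|\le C/d_j$ on $G_j$. Since $\mathcal J$ is within $C\sigma d_j^2$ of the standard structure in $C^1(G_j)$, all the $P_j$ are plurisubharmonic for $\mathcal J$ once $\sigma$ is small. Appendix A, with the exhaustion $-\log(1-P_j)$, then gives solutions of

$$\bar\partial_{\mathcal J}u_j=\bar\partial_{\mathcal J}\tilde w\quad\text{on }G_j .$$

The set $P_j<1/2$ is at distance at least $cd_j$ from $\partial G_j$. So the $u_j$ satisfy (6) there, with constants independent of $j$. As the $\chi_j$ depend only on $\zeta$, the function

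$$w'=\tilde w-\sum_j\chi_ju_j$$

is analytic. It is a negligible change of coordinate on $\mathcal W_{10}$, so it covers $\mathcal W_9$.

On each fibre $\Sigma(\zeta)$ is a closed (2,0)-form, hence holomorphic in $w'$. By (5) it equals $\varepsilon+\beta$ with $\beta$ negligible. Let $\alpha$ be the radial primitive of $\beta$, and define $Y_t$ by $\iota_{Y_t}(\varepsilon+t\beta)=-\alpha$. This vector field is analytic and negligible. Its flow for $0\le t\le1$ is thus a negligible change, defined on $\mathcal W_8$, which pulls $\varepsilon+\beta$ back to $\varepsilon$. Composing $w'$ with the inverse of this map gives $w$ and the first equation of (7).

Finally, $\partial_{\bar\zeta}w$, taken at fixed $x$, is negligible. It is analytic because $\ker E(\zeta)$ is holomorphic in $\zeta$. Applying $\partial_{\bar\zeta}$ to $w^*\varepsilon=\Sigma(\zeta)$ shows that it is a symplectic vector field on each fibre. Radial integration gives its Hamiltonian $L$, which completes the proof.

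## IV. The 'rim' gauge

We now remove $L$ altogether.

*For small $\sigma$ there is a smooth function $W(x,\zeta)$ on $\{|x|\le1/400\}\times\bar D$ with*

$$\partial_{\bar\zeta}W=0,\qquad W^*\varepsilon=\Sigma(\zeta),\qquad W=x+\zeta\bar x+O(\sigma).\tag{8}$$

The difficulty is smoothness at the rim, which lies over the edge of the wedge, where interior estimates give nothing. We therefore cut $L$ off near the rim, so that it extends by zero across the edge. Solving on a shrinking family of neighbourhoods is an idea of Dufresnoy [16], who used it for the $\bar\partial$-equation of $\mathbb C^m$.

Appendix B provides a compact set $K\supset\mathcal W_{1/200}$, a constant $c>0$, and open sets $\Omega_t$ in the ball of radius 2 in $\mathbb C^{2n+1}$, increasing with $t\in(0,1]$, such that:

(i) $\Omega_t$ contains the $2ct$-neighbourhood of $K$;

(ii) $\Omega_t\cap\{s\ge t/2\}\subset\mathcal W_5$;

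(iii) $\Omega_t$ has a continuous plurisubharmonic exhaustion for every integrable complex structure within $c$ of the standard one in $C^1$.

Let $\chi$ be smooth, equal to 0 on $(-\infty,1]$ and to 1 on $[2,\infty)$. Put

$$L_t=\chi(s/t)\,L,\qquad \mathcal D_t=\partial_{\bar\zeta}+X_{L_t}\cdot\partial_w ,$$

with $L_t=0$ wherever $s\le t$. By (ii), $L_t$ is defined on all of $\Omega_t$ and is holomorphic in $w$. We have $L_1=0$, while at each $\zeta\in D$ we have $L_t=L$ for small $t$. A derivative of $\chi(s/t)$ costs a power of $1/t$ but is supported where $s\le2t$. So, by (6), all derivatives of $L_t$ in $(t,w,\zeta)$ are bounded by constants times $\sigma$, uniformly in $t$.

The fields $\partial_{\bar w}$ and $\mathcal D_t$ commute. They span the (0,1)-vectors of an integrable complex structure on $\Omega_t$, which is within $O(\sigma)$ of the standard one. This is where we use the absence of any constraint on the $\zeta$-dependence of a prepotential. The form $(\partial_tL_t)\,d\bar\zeta$ is $\bar\partial$-closed in this structure. By (iii) and Appendix A there is a gauge parameter $\lambda_t$ on $\Omega_t$ with

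$$\partial_{\bar w}\lambda_t=0,\qquad \mathcal D_t\lambda_t=\partial_tL_t .\tag{9}$$

The right-hand side is supported where $t\le s\le2t$, so its $C^k$ norm is at most $C_{k,N}\sigma t^N$. On the $ct$-neighbourhood $K_t$ of $K$, the estimate of Appendix A loses only a power of $t$, by (i). Hence

$$\|\lambda_t\|_{C^k(K_t)}\le C_k\sigma\qquad\text{uniformly in }t.\tag{10}$$

We integrate these infinitesimal gauge transformations. Since nothing has been shown about the dependence of $\lambda_t$ on $t$, we use step functions. For an integer $M$ let $t^*=\lceil Mt\rceil/M$, and solve

$$\partial_tw_t=X_{\lambda_{t^*}}(w_t,\zeta),\qquad w_0=w(x,\zeta).\tag{11}$$

The initial value is smooth up to the rim, because $w-\tilde w$ is negligible. Also $(w_0,\zeta)\in K$ for $|x|\le1/400$, since $(w-\zeta\bar w)/s=x+O(\sigma)$. By (10) the solution moves at most $C\sigma t<ct$ in time $t$. It therefore stays in $K_t\subset K_{t^*}$ and exists up to $t=1$. The flow is Hamiltonian, so $w_t^*\varepsilon=\Sigma(\zeta)$. Differentiating (11) in $(x,\zeta)$ and using (10) and Gronwall's inequality gives $w_1-w_0=O(\sigma)$, uniformly in $M$.

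For $\zeta\in D$ consider $F_t=\partial_{\bar\zeta}w_t-X_{L_t}(w_t,\zeta)$, which vanishes at $t=0$ by (7). Using $[X_L,X_\lambda]=X_{X_L\lambda}$ we find

$$\partial_tF_t=(\partial_wX_{\lambda_{t^*}})F_t+X_{r_t},\qquad r_t=\mathcal D_t\lambda_{t^*}-\partial_tL_t .$$

By (9),

$$r_t=X_{L_t-L_{t^*}}\lambda_{t^*}+(\partial_tL)_{t^*}-(\partial_tL)_t ,$$

whose $C^1(K_t)$ norm is at most $C/M$. As $L_1=0$, we conclude that $|\partial_{\bar\zeta}w_1|=|F_1|\le C/M$. By the Arzelà–Ascoli theorem a subsequence of the $w_1$ converges, as $M\to\infty$, with all derivatives on $\{|x|\le1/400\}\times\bar D$. The limit $W$ satisfies (8).

## V. The real prepotential

All information about the field now lies in the boundary values of $W$. Our main claim is that:

*Near $x=0$ the maps $W(x,\cdot)$ are $h$-discs for a single admissible $h=O(\sigma)$, which may be supported in any preassigned ball $|q|\le r$.*

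On the rim write $e^{-i\theta}W=q+ip$ with $q,p$ real. Then $q=\ell_x(\theta)+O(\sigma)$ and $p=O(\sigma)$. The complexified differential $d_xW$ is onto $\mathbb C^{2n}$, so $W^*\varepsilon=\Sigma$ implies that it annihilates $\ker\Sigma$. On the rim this kernel is real and of dimension $2n$. Both $dq$ and $dp$ therefore annihilate it, and it equals $\ker dq$.

Use $\big(q,\ell_x(\theta+\pi/2)\big)$ as coordinates in place of $x$, on a product of balls whose radius is independent of $\sigma$ and $\theta$. We have just seen that $p$ does not depend on the second coordinate. Thus $p=P(q,\theta)$ with $P=O(\sigma)$ and $P(-q,\theta+\pi)=-P(q,\theta)$. Since $e^{-2i\theta}\Sigma=(q+ip)^*\varepsilon$ is real,

$$\varepsilon(\partial_qP\,a,\,b)+\varepsilon(a,\,\partial_qP\,b)=0\qquad\text{for all }a,b\in\mathbb R^{2n}.$$

Hence $P=X_{h_0}$. Normalised by $h_0(0,\theta)=0$, this Hamiltonian is $O(\sigma)$ and has the parity required in (1). Multiply it by a fixed cut-off function of $|q|$, of small support and equal to 1 near the origin. For small $\sigma$ the product $h$ is admissible, and $W(x,\cdot)$ satisfies (2) for $x$ near 0. This proves the claim.

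Part (b) of the theorem now follows from part (a), which is proved independently in the next section. There $g_h$ is defined by the forms $\Sigma_h(\zeta)=w_h(\cdot,\zeta)^*\varepsilon$, where $w_h(z,\cdot)$ is the $h$-disc with centre $z$. By uniqueness, $W(x,\zeta)=w_h(W(x,0),\zeta)$. So the local diffeomorphism $x\mapsto W(x,0)$ pulls $\Sigma_h$ back to $\Sigma$, and is an isometry.

Given $k$ germs, magnify them by a common factor and construct $h_1,\dots,h_k$ with supports in $|q|<1/(4k)$. Choose orthonormal $a,b\in\mathbb R^{2n}$ and put $c_j=j(a+ib)/(4k)$, so that $|\ell_{c_i}-\ell_{c_j}|=|i-j|/(2k)$ for all $\theta$. The terms of

$$h(q,\theta)=\sum_jh_j\big(q-\ell_{c_j}(\theta),\theta\big)\tag{12}$$

have disjoint supports, contained in $|q|\le1$, and $h=O(\sigma)$. The discs of the $j$-th germ, translated by $c_j+\zeta\bar c_j$, are $h$-discs. So $g_h$ contains all $k$ magnified germs. Finally, replacing $h$ by $\sigma^2h(q/\sigma,\theta)$ preserves admissibility, multiplies the discs by $\sigma$, and undoes the magnification.

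## VI. The reconstruction of the metric

Let $\langle\,\cdot\,\rangle$ denote the average over $\theta\in\mathbb R/2\pi\mathbb Z$, and let $\|\cdot\|$ be the $L^2$ norm of functions of $\theta$. Define the Hilbert transform by $Te^{ik\theta}=i\operatorname{sgn}(k)e^{ik\theta}$. It is real and has norm 1. The function $(T+i)f$ has no negative frequencies and has average $i\langle f\rangle$. Starting from any admissible $h$, the metric is obtained as follows.

**A.** Solve, by iteration, the equation of Bishop type [17]

$$q=\ell_z+TX_h(q,\theta).\tag{13}$$

**B.** With $B(\theta)=\partial_qX_h(q(\theta),\theta)$, solve the linear matrix equation

$$Q=1+T(BQ).\tag{14}$$

**C.** Form the real matrix $A(z)=\langle BQ\rangle$. For tangent vectors $U,V\in\mathbb C^{2n}$ the metric is

$$g_h(U,V)=\operatorname{Im}\,\varepsilon\Big(\frac{1+iA}{1-iA}\,\bar U,\ V\Big).\tag{15}$$

**D.** With $\varphi_0=1+iA$, the vielbein and spin connection are

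$$E=\varphi_0^{-1}dz,\qquad \omega=2\operatorname{Re}\big(\varphi_0^{-1}\bar\partial\varphi_0\big).\tag{16}$$

We now justify these steps, and thereby prove (a).

By (1), the right-hand side of (13) is a contraction on the $L^2$ functions with $q(\theta+\pi)=-q(\theta)$. So there is a unique solution for every $z$. Comparing (13) with its translate gives $(1-\kappa)\|q(\cdot+\tau)-q\|\le C|\tau|$, so $q$ and $B$ lie in the Sobolev space $H^1$. For $\kappa<\kappa'<1$,

$$\|(TBf)'\|\le\kappa\|f'\|+\|B'\|\sup|f|\le\kappa'\|f'\|+C\|f\| .$$

Thus $TB$ is a contraction for the norm $\|f'\|+C'\|f\|$ with $C'$ large, and $1-TB$ is invertible on $H^1$. The translate $q(\cdot+\tau)$ solves an equation in $H^1$ which depends smoothly on $(z,\tau)$. By the implicit function theorem it is a smooth $H^1$-valued function of $(z,\tau)$. Evaluating at $\theta=0$ shows that $q$ is smooth in $(z,\theta)$. The same argument applies to $Q$, which is $\pi$-periodic.

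Put $p=X_h(q,\theta)$. By (13),

$$e^{i\theta}(q+ip)=z+\zeta\bar z+e^{i\theta}(T+i)p ,$$

and this is the boundary value of an $h$-disc $w$ with $w(0)=z$. Conversely, for any such disc the function $q-\ell_z-Tp$ is real and has only positive frequencies, so it vanishes. The disc is therefore unique.

Next define the bridge

$$\varphi=(1+iB)Q=1+(T+i)(BQ).$$

It extends holomorphically to $D$, smoothly up to the rim, with $\varphi(0)=\varphi_0$. Since $B\in\mathfrak{sp}(2n,\mathbb R)$, the form $\varepsilon_z=\varepsilon(\varphi\,\cdot,\varphi\,\cdot)$ is real on the rim. Hence it is real and independent of $\zeta$.

We show that $\varepsilon_z$ is nondegenerate. Suppose that $Q(\theta_0)v=0$ for a real vector $v$, and let $\zeta_0=e^{2i\theta_0}$. Then

$$\eta=\frac{\varphi v}{\sin(\theta-\theta_0)}=2ie^{i(\theta+\theta_0)}\,\frac{\varphi v}{\zeta-\zeta_0}$$

is smooth, has only positive frequencies, and satisfies $\operatorname{Im}\eta=B\operatorname{Re}\eta$. So $\|\operatorname{Re}\eta\|=\|\operatorname{Im}\eta\|\le\kappa\|\operatorname{Re}\eta\|$. This gives $\eta=0$ and $v=\langle Qv\rangle=0$. Thus $Q$ is invertible, as is $1+iB$. It follows that $\varepsilon_z$ is nondegenerate and that $\varphi$ is invertible on all of $\bar D$.

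The one-form $\varphi^{-1}d_zw$ is holomorphic in $\zeta$, and on the rim it equals $e^{i\theta}$ times the real form $Q^{-1}d_zq$. That real form can then contain only the frequencies $\pm1$. Hence

$$d_zw=\varphi(\zeta)\,(E+\zeta\bar E),\qquad E=\varphi_0^{-1}dz .$$

So the closed form $w^*\varepsilon$ has the shape (3), with $\varepsilon_z$ in place of $\varepsilon$. A local real change of frame turns $\varepsilon_z$ into $\varepsilon$, and (4) holds. The metric is $\operatorname{Im}\varepsilon_z(\bar EU,EV)$, which is (15).

Finally, the Levi-Civita connection preserves the forms $\Sigma(\zeta)$, so $dE+\omega\wedge E=0$ with a real matrix $\omega$. The (1,1)-part of this equation gives $\omega^{0,1}=\varphi_0^{-1}\bar\partial\varphi_0$, which proves (16).

## VII. Geodesic completeness

The function (12) is $O(\sigma)$, and completeness is unaffected by homotheties. So part (c) follows from the next statement.

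*There is $\delta=\delta(n)>0$ such that $g_h$ is geodesically complete whenever the admissible function $h$ is supported in $|q|\le1$ and $\|h\|_{C^3}\le\delta$.*

In this section the constants $C$ depend only on $n$. Put $R=1+|z|$ and $S=\{\theta:|\ell_z(\theta)|\le2\}$. Some component of $\ell_z$ is a cosine of amplitude at least $|z|/C$, so $S$ has measure $|S|\le C/R$.

Suppose, for a given $z$, that $|q|>1$ off $S$. Let $\mathcal Y=\partial_U+a\,\partial_\theta$, where $\partial_U$ is the real derivative in $z$ along $U$ and $a$ is a real constant. Then

$$\mathcal Yq=\ell_U+a\ell_z'+T\mathcal Yp .$$

Both $\mathcal Yp$ and $\mathcal YB$ vanish off $S$ and are bounded pointwise by $C\delta(|\mathcal Yq|+|a|)$. For small $\delta$ it follows that

$$\|\mathcal Yp\|+\|\mathcal YB\|\le C\delta N,\qquad N=\|\ell_U+a\ell'_z\|_{L^2(S)}+|a|\,|S|^{1/2}.\tag{17}$$

Introduce the norm $\|f\|_R=R^{1/2}\|f\|+R^{-1/2}\|f'\|$. It dominates $\sup|f|$, is not increased by $T$, and satisfies $\|f_1f_2\|_R\le2\|f_1\|_R\|f_2\|_R$. We have $\|p\|+\|B\|\le C\delta|S|^{1/2}$. Together with (17) for $U=0$, $a=1$, this gives $\|p\|_R+\|B\|_R\le C\delta$. So, using (14),

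$$\sup|Tp|\le C\delta,\qquad \sup|Q-1|\le C\delta,\qquad |A|\le C\delta .\tag{18}$$

Our supposition holds at $z=0$, where $S$ is the whole circle, and wherever $\sup|Tp|\le1$. By (18) the set of $z$ with $\sup|Tp|\le1$ is nonempty and open, as well as closed. Hence (17) and (18) hold for all $z$.

The function $\psi=\mathcal Y(BQ)$ vanishes off $S$ and satisfies $\psi=(\mathcal YB)Q+BT\psi$. Therefore $\|\psi\|\le C\delta N$, and

$$|\partial_UA|=|\langle\psi\rangle|\le C\delta|S|^{1/2}N .$$

For general $U$ take $a=0$, so that $N\le2|U||S|^{1/2}$. For $U=z$ take $a=0$, so that $N\le2|S|^{1/2}$ by the definition of $S$. For $U=iz$ take $a=1$; since $\ell_{iz}=-\ell'_z$, we get $N=|S|^{1/2}$. Thus

$$|\partial_UA|\le C\delta\,|U|/R\quad\text{for all }U,\qquad |\partial_UA|\le C\delta/R\quad\text{for }U=z,\ iz.$$

By (16), the Christoffel symbols in the coordinates $z$ obey $|\Gamma(U,V)|\le C(|\partial_UA|+|\partial_{iU}A|)\,|V|$. Split $V=V_r+V_\perp$ into its Euclidean components along and orthogonal to $z$. The symmetry of $\Gamma$ gives $\Gamma(V,V)=\Gamma(V_\perp,V_\perp)+\Gamma(V_r,V+V_\perp)$. Using $\min(1,1/|z|)\le2/R$ in the second term, we obtain

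$$|\Gamma(V,V)|\le C\delta\,\mu(V),\qquad \mu(V)=\frac{|V_r|^2}{R^2}+\frac{|V_\perp|^2}{R}.\tag{19}$$

The form $\mu$ is the Hessian of $|z|-\log(1+|z|)$, whose gradient is $z/R$. This permits a multiplier argument of Morawetz type. Along a nonconstant geodesic, with $V=\dot z$ and $\delta$ small, (19) gives

$$\frac{d}{dt}\Big(\frac zR\cdot\frac V{|V|}\Big)\ge\frac{\mu(V)-|\Gamma(V,V)|}{|V|}\ge\frac{\mu(V)}{2|V|},\qquad \Big|\frac d{dt}\log|V|\Big|\le C\delta\,\frac{\mu(V)}{|V|}.$$

The Euclidean product being differentiated lies in $[-1,1]$, so $\int\mu(V)|V|^{-1}dt\le4$. Hence $|V|$ changes by at most a factor $e^{4C\delta}$ along the whole geodesic. Position and velocity remain bounded on bounded parameter intervals, so the geodesic is defined for all $t$. This completes the proof of the theorem.

## VIII. An example

Take $n=1$, $\varepsilon(a,b)=a^1b^2-a^2b^1$, and $h=f(q^1)$ with $f$ even and $|f''|\le1/2$.

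Step A. Here $X_h=(0,f')$, so $q^1=\ell_z^1$ and $q^2=\ell_z^2+Tf'(\ell^1_z)$.

Step B. The only nonzero entry of $B$ is the lower left one, $f''(\ell_z^1)$. Thus $Q=1+TB$ and $BQ=B$.

Step C. The only nonzero entry of $A$ is $F=\langle f''(2|z^1|\cos\theta)\rangle$, and (15) gives the pp-wave

$$ds^2=2\operatorname{Im}(d\bar z^1dz^2)-2F\,|dz^1|^2 .$$

Step D. The only nonzero entry of $\omega$ is $i(\bar\partial-\partial)F$, so that of the curvature is $2i\,\partial\bar\partial F$.

Now let $f''$ vanish on $[-1,1]$ and be positive elsewhere. Then $F=0$ for $|z^1|\le1/2$ and $F>0$ outside. Near a point with $|z^1|=1/2$ the function $F$ cannot be harmonic, so the curvature vanishes on an open set without vanishing identically. The metric is therefore not real-analytic there in any coordinates. It is not a real slice of any holomorphic self-dual metric.

## IX. Conclusions and further remarks

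We have shown that one unconstrained real function describes every smooth self-dual vacuum field of split signature locally, and that every such germ extends to a complete solution on $\mathbb R^{4n}$. If $h$ is supported in $|q|\le1$, then $q=\ell_z$ solves (13) whenever $\min_\theta|\ell_z|>1$. The extension is therefore exactly flat outside a bounded distance from the cone on which $\operatorname{Re}z$ and $\operatorname{Im}z$ are parallel, which for $n=1$ is the null cone. In Euclidean signature unique continuation forbids any such extension of a curved germ.

The question was raised in [3] of whether the singularities of a metric can be controlled through the choice of prepotential. In split signature, (1) excludes singular points and the condition of section VII excludes incomplete geodesics. The Euclidean question is not addressed here.

The function $h$ of a given germ is far from unique, as (12) shows. Our passage from the metric to $h$ is an existence proof, whereas the passage from $h$ to the metric is a convergent iteration. We have not treated a nonzero cosmological constant or general self-dual conformal structures, where the twistor space need not fibre holomorphically over the harmonics.

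## Appendix A. The $\bar\partial$-estimate

*Let $\Omega$ be an open subset of the ball of radius 100 in $\mathbb C^m$. Let $\mathcal J$ be an integrable complex structure on $\Omega$, with bounded derivatives, which is within a small constant $c_0(m)$ of the standard one in $C^2$. Suppose that $(\Omega,\mathcal J)$ has a continuous plurisubharmonic exhaustion. Then each $\bar\partial_{\mathcal J}$-closed (0,1)-form $f$ with bounded derivatives equals $\bar\partial_{\mathcal J}u$ for a smooth $u$ with*

$$|\nabla^ku|\le C_k\,d^{-k-m}\,\|f\|_{C^{k+m+1}}\quad\text{for all }k,\qquad d=\min\big(1,\operatorname{dist}(\cdot,\partial\Omega)\big).$$

*Here $C_k$ depends only on $k$, $m$ and bounds for finitely many derivatives of $\mathcal J$.*

We use Hörmander's theorem in the following form [18]. Let a Stein manifold of dimension $m$ carry a Kähler form $\gamma$ and a Hermitian holomorphic line bundle of curvature at least $\gamma/2$. Then every $\bar\partial$-closed square-integrable $(m,1)$-form $f$ with values in the bundle is $\bar\partial u$, with $\|u\|_{L^2}^2\le2\|f\|_{L^2}^2$.

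Let $Z$ be the coordinate on $\mathbb C^m$. For small $c_0$ the form $\gamma=i\partial_{\mathcal J}\bar\partial_{\mathcal J}|Z|^2$ is Kähler and uniformly comparable to the Euclidean metric. Adding $|Z|^2$ to the given exhaustion makes it strictly plurisubharmonic, so $\Omega$ is Stein [19]. Give the anticanonical bundle the metric defined by $e^{-|Z|^2}$ times Lebesgue measure. Its curvature differs from $\gamma$ by terms bounded by $Cc_0$, so it is at least $\gamma/2$. Regarding $f$ as an $(m,1)$-form with values in this bundle, we get a solution with $\|u\|_{L^2}\le C\|f\|_{L^2}$ in the Euclidean norms.

The operator $\bar\partial_{\mathcal J}$ on functions has injective symbol. Rescale a ball of radius $d$ to unit size, which multiplies the $L^2$ norm of $u$ by $d^{-m}$ and does not increase the derivatives of $\mathcal J$. The interior elliptic estimate and the Sobolev inequality then give the stated bound.

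## Appendix B. The domains $\Omega_t$

For $\zeta\ne0$ introduce local holomorphic coordinates $(\xi,\tau)$ by

$$\zeta=e^{2i\tau},\qquad w=e^{i\tau}\xi,\qquad \tau=\theta+iy .$$

The functions $y$ and $b=|\operatorname{Im}\xi|$ are single-valued, and $s=1-e^{-4y}\le4y$. For $w=z+\zeta\bar z$ and $y>0$ we have $\xi=ze^{-i\tau}+\bar ze^{i\tau}$, so

$$|z|^2=\frac{|\operatorname{Re}\xi|^2}{4\cosh^2y}+\frac{b^2}{4\sinh^2y}.\tag{B.1}$$

Put

$$\rho_1=b+b^2-y+y^2,\qquad \rho_2=10^4|w|^2+|\zeta|^2-2,\qquad G=\{\rho_2<1\}.$$

On $\bar G\cap\{y\le1/2\}$ we have $|\xi|=e^y|w|<0.03$. Hence $\rho_1<0$ on $\bar G\cap\{1/4\le y\le1/2\}$. We may therefore define a Lipschitz function on $\bar G$ by

$$\rho=\max(0,\rho_1,\rho_2)\ \ \text{for }y\le\tfrac12,\qquad \rho=\max(0,\rho_2)\ \ \text{for }y\ge\tfrac14\ \text{or }\zeta=0 .$$

Let $K=\{\rho=0\}$ and $\Omega_t=\{\rho<t\}$. Since $\rho\ge1$ on $\partial G$, each $\Omega_t$ is an open subset of $G$. Property (i) follows from the Lipschitz bound.

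On $\mathcal W_{1/200}$ we have $|w|<1/100$, so $\rho_2<0$. For $0<y\le1/2$, (B.1) also gives $b\le y/50$ there, so $\rho_1<0$. Thus $K\supset\mathcal W_{1/200}$.

For (ii), take a point of $\Omega_t$ with $s\ge t/2$. If $y\ge1/4$ or $\zeta=0$, then $|z|\le2|w|/s<1$. If $0<y\le1/4$, then $b<y+t\le9y$, and (B.1) gives $|z|<5$.

For (iii), note that locally $\rho_1$ is the supremum, over unit vectors $v\in\mathbb R^{2n}$, of the smooth functions

$$v\cdot\operatorname{Im}\xi+|\operatorname{Im}\xi|^2-y+y^2 .$$

On $\bar G\cap\{y\le1/2\}$ these have uniformly bounded $C^2$ norms, and their Levi form is $\frac12(|d\xi|^2+|d\tau|^2)$. They, and $\rho_2$, thus remain plurisubharmonic for every complex structure within a fixed $C^1$ distance of the standard one. The same then holds for $\rho$, and $-\log(t-\rho)$ is the required exhaustion.
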